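\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\WO}{W_{a,b}^\Om}
\newcommand{\WC}{\overline{W_{a,b}^\Om}}
\newcommand{\cp}{\operatorname{Cap}}

\title{A short proof of the Hino--Uchida theorem\\
on reflecting Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a domain in $\R^d$ satisfying the uniform exterior ball condition, and the set of pinned paths that stay in it. Hino and Uchida proved that the indicator of this set is a BV function on the Wiener space, that the reflecting Ornstein--Uhlenbeck process on it has a Skorokhod representation, and that the paths with two boundary contacts have zero capacity. We prove the same theorem from one barrier function and an average over the time at which a path is cut in two. No estimate of a Dirichlet heat kernel or of a hitting time density is needed.
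\end{abstract}

\section{Introduction}
In \cite{HU}, Hino and Uchida showed that integration by parts is possible on the set of pinned paths confined to a domain, even when the domain has corners or outward cusps. Explicit formulas had been found by Zambotti \cite{Za} for a half-line (see Otobe \cite{Ot} for a shorter proof) and by Hariya \cite{Ha} for smooth domains. To describe the result, fix a domain $\Om\subsetneq\R^d$ and $a,b\in\Om$, and put
\begin{align*}
W_{a,b}&=\{w\in C([0,1]\to\R^d)\mid w(0)=a,\ w(1)=b\},\\
\WO&=\{w\in W_{a,b}\mid w([0,1])\subset\Om\},\\
\WC&=\{w\in W_{a,b}\mid w([0,1])\subset\overline\Om\},\qquad
\partial\WO=\WC\setminus\WO,\\
\partial'\WO&=\{w\in\WC\mid w(t)\in\partial\Om\text{ for exactly one }t\}.
\end{align*}
We give $W_{a,b}$ the uniform metric and the pinned Wiener measure $\mu_{a,b}$. Under the uniform exterior ball condition, the theorem of \cite{HU} says that the indicator of $\WC$ is a BV function and that $\partial\WO\setminus\partial'\WO$ has zero capacity. Consequently, the reflecting Ornstein--Uhlenbeck process on $\WC$ has a Skorokhod representation, and it is reflected only at $\partial'\WO$.

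The difficulty is to show that a Brownian path of given duration stays in $\overline\Om$ and comes within distance $r$ of $\partial\Om$ with probability $O(r)$. The argument of \cite{HU} has two main parts.
\begin{enumerate}
\item[(a)] Free Brownian motion is restarted when it first comes within distance $r$ of $\partial\Om$. The resulting bound is singular if little time remains, so the density of this hitting time has to be controlled. This is done by Gaussian bounds for the time derivative of the Dirichlet heat kernel of a general open set.
\item[(b)] Pinned Brownian motion is treated by a further argument, which compares it with the free motion at stopping times and uses an explicit exit formula for Brownian motion with drift.
\end{enumerate}
The later work of Hino \cite{Hi} on locally BV functions retains the density bound in (a). McKinlay and Borovkov \cite{MB} obtained a related $O(r)$ estimate for enlargements of time-dependent domains, again through a bound on a hitting time density.

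The purpose of this paper is to remove both parts. Once integrated over the duration of the path, the estimate follows from a classical barrier function. To return to a fixed duration, we cut the path in two, note that its closest approach to the boundary occurs on one of the pieces, and average over the cutting time. This step (Proposition~\ref{prop:free}) is our main contribution, and it replaces (a). Cutting a pinned path at time $1/2$ and reversing the second half then replaces (b).

The reduction of the theorem to the two bounds of Proposition~\ref{prop:pinned} is due to \cite{HU}, as are the restarting at distance $r$ and the derivation of the second bound from the free estimate. Exterior ball barriers and time reversal of bridges are standard devices; see, for example, \cite[Chapter~14]{GT} and \cite{MB}. For the capacity, we replace the logarithmic cutoff of \cite{HU} by a mean of dyadic cutoffs, in the manner of the Euclidean argument in \cite[Section~4.7]{EG}. No result of \cite{HU} is assumed. Beyond textbook facts, we use only the general theorems of \cite{FH} and \cite{ES} stated below. They are also used in \cite{HU}, and they do not involve $\Om$.

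Section~2 contains the general theory and the statement of the theorem. The Brownian estimates are proved in Section~3 and the theorem in Section~4. Section~5 records some complements.

\section{Framework and the main theorem}
Let $(E,H,\mu)$ be an abstract Wiener space, with $E^*\subset H\subset E$. Write $\cF C_b^1$ for the functions $f(l_1,\dots,l_n)$ with $l_i\in E^*$ and $f\in C_b^1(\R^n)$, and $(\cF C_b^1)_{E^*}$ for the linear span of the fields $f(\cdot)\,l$ with $f\in\cF C_b^1$ and $l\in E^*$. The $H$-gradient $\nabla$ on $\cF C_b^1$ is closable in $L^p(\mu)$ for $1\le p<\infty$. The domain of its closure is $\D^{1,p}$, and its adjoint is $\nabla^*$. We only need bounded BV functions. A bounded measurable $\rho$ belongs to $BV(E)$ if
\[
\sup\Bigl\{\int_E(\nabla^*G)\rho\,d\mu\Bigm| G\in(\cF C_b^1)_{E^*},\ |G|_H\le1\Bigr\}<\infty.
\]
The next three theorems are due to Fukushima and Hino.

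\begin{thm}[{\cite[Theorems~3.7 and 3.9]{FH}}]\label{th:bv}
A bounded measurable $\rho$ belongs to $BV(E)$ if and only if it is the $L^1$-limit of functions $\rho_n\in\D^{1,1}$ with $\sup_n\int_E|\nabla\rho_n|_H\,d\mu<\infty$. In this case there are a finite Borel measure $\nu$ on $E$ and a Borel map $\sigma\colon E\to H$, with $|\sigma|_H=1$ $\nu$-a.e., such that
\[
\int_E(\nabla^*G)\rho\,d\mu=\int_E\la G,\sigma\ra_H\,d\nu,\qquad G\in(\cF C_b^1)_{E^*}.
\]
\end{thm}

\begin{thm}[{\cite[Theorems~3.9 and 4.2]{FH}}]\label{th:sk}
Let $\rho\in BV(E)$ be bounded and nonnegative, and let $S$ be the support of $\rho\,d\mu$. Suppose that the form $\cE(f,g)=\frac12\int_S\la\nabla f,\nabla g\ra_H\,\rho\,d\mu$ on $\cF C_b^1$ is closable in $L^2(S,\rho\,d\mu)$. Then its closure is a quasi-regular, local, conservative Dirichlet form, for which $\nu$ is a smooth measure; in particular, $\nu$ charges no set of zero capacity. The associated diffusion $(X_t,P_w)$ satisfies, $P_w$-a.s.\ for quasi-every $w$,
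\begin{equation}\label{eq:sk}
X_t=X_0+B_t-\frac12\int_0^tX_s\,ds+\frac12\int_0^t\sigma(X_s)\,dA_s,\qquad t\ge0,
\end{equation}
where $\{B_t\}$ is an $E$-valued Brownian motion from $0$ and $\{A_t\}$ is the positive continuous additive functional with Revuz measure $\nu$.
\end{thm}

\begin{thm}[{\cite[Theorem~3.15]{FH}}]\label{th:supp}
If $\rho=1_U$ in Theorem~\ref{th:sk}, then $\nu$ is carried by the topological boundary of $U$.
\end{thm}

Here the capacity $\cp(N)$ is the infimum of $\cE(f,f)+\int f^2\rho\,d\mu$ over those $f$ in the domain of the closed form with $f\ge1$ a.e.\ on an open set containing $N$. Any closed set containing $S$ may serve as the state space: the added points form a relatively open null set, which has zero capacity, and we make them traps.

Let $H_0$ be the space of absolutely continuous $h\colon[0,1]\to\R^d$ with $h(0)=h(1)=0$ and $|h|_{H_0}^2:=\int_0^1|\dot h|^2\,dt<\infty$. We apply the above to $(E,H,\mu)=(W_{0,0},H_0,\mu_{0,0})$. The translation
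\[
\lm_{a,b}\colon W_{a,b}\to W_{0,0},\qquad(\lm_{a,b}w)(t)=w(t)-a-(b-a)t,
\]
sends $\mu_{a,b}$ to $\mu_{0,0}$, and we use it to transfer all these notions to $W_{a,b}$. Let $B(z,\dl)$ be the closed ball in $\R^d$ of radius $\dl$ about $z$.

\begin{dfn}\label{def:ball}
The domain $\Om$ satisfies the \emph{uniform exterior ball condition} if, for some $\dl>0$, each $y\in\partial\Om$ admits a point $z\notin\Om$ with $B(z,\dl)\cap\overline\Om=\{y\}$.
\end{dfn}

The domain may be unbounded. Write $\mu'$ for the restriction of $\mu_{a,b}$ to $\WC$. The following is \cite[Theorem~2.4]{HU}.

\begin{thm}\label{th:main}
Let $\Om$ satisfy the uniform exterior ball condition.
\begin{enumerate}
\item[\rm(1)] The indicator of $\WC$ belongs to $BV(W_{a,b})$.
\item[\rm(2)] The form
\[
\cE'(f,g)=\frac12\int_{\WC}\la\nabla f,\nabla g\ra_{H_0}\,d\mu',\qquad f,g\in\cF C_b^1,
\]
is closable in $L^2(\WC,\mu')$. Its closure $(\cE',\cF')$ is a quasi-regular, local, conservative Dirichlet form. If $X'$ is the associated diffusion, then $X=\lm_{a,b}(X')$ satisfies \eqref{eq:sk} on $(W_{0,0},H_0,\mu_{0,0})$, with $\rho$ the indicator of $\lm_{a,b}(\WC)$.
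\item[\rm(3)] The set $\partial\WO\setminus\partial'\WO$ has zero capacity for $(\cE',\cF')$, and the measure $\nu$ corresponding to $\rho$ is carried by $\lm_{a,b}(\partial'\WO)$.
\end{enumerate}
\end{thm}

\section{Estimates for free and pinned Brownian motion}
From now on $\Om$ and $\dl$ are as in Definition~\ref{def:ball}. The signed distance
\[
q(x)=\operatorname{dist}(x,\R^d\setminus\Om)-\operatorname{dist}(x,\Om)
\]
is $1$-Lipschitz, with $\{q>0\}=\Om$ and $\{q=0\}=\partial\Om$. For a continuous path $w$, let
\[
m_{s,t}(w)=\min_{s\le t'\le t}q(w(t')).
\]
Let $(\om_t,\hat P_x)$ be $d$-dimensional Brownian motion with its usual filtration, and let $\hat E_x$ be the corresponding expectation. Its transition density is $p_t(x,y)=(2\pi t)^{-d/2}e^{-|x-y|^2/(2t)}$. Fix $r>0$ and set
\[
g_t(x)=\hat P_x[0\le m_{0,t}\le r],\qquad
\kappa(u)=\frac{d-1}{\dl}+\sqrt{\frac2u}.
\]
None of the constants below depends on $r$.

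\begin{lmm}\label{lem:mean}
For all $u>0$ and $x\in\R^d$,
\[
R(x):=\frac1u\int_0^\infty e^{-t/u}g_t(x)\,dt\le\kappa(u)\,r.
\]
\end{lmm}
\begin{proof}
Write $\kappa=\kappa(u)$. If $q(x)<0$, then $R(x)=0$.

Suppose that $0\le q(x)\le r$, and let $B(z,\dl)$ be an exterior ball at a point of $\partial\Om$ nearest to $x$. Then $|x-z|\le\dl+r$, and $|\xi-z|\ge\dl$ for all $\xi\in\overline\Om$. Hence $v(\xi)=e^{-\kappa(|\xi-z|-\dl)}$ satisfies
\[
0<v\le1,\qquad
\frac12\Delta v=\frac\kappa2\Bigl(\kappa-\frac{d-1}{|\xi-z|}\Bigr)v\ge\frac vu
\qquad\text{on }\overline\Om.
\]
Let $T=\inf\{t\ge0\mid\om_t\notin\overline\Om\}\in[0,\infty]$. By It\^o's formula, $e^{-(t\wedge T)/u}v(\om_{t\wedge T})$ is a bounded submartingale. Using $v\le1$ and letting $t\to\infty$, we get $\hat E_x[e^{-T/u}]\ge v(x)\ge e^{-\kappa r}$. Since $g_t(x)\le\hat P_x[T\ge t]$,
\begin{equation}\label{eq:barrier}
R(x)\le\hat E_x[1-e^{-T/u}]\le\kappa r.
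\end{equation}

Finally, suppose that $q(x)>r$, and let $\tau=\inf\{t\ge0\mid q(\om_t)=r\}$. We have $0\le m_{0,t}\le r$ if and only if $t\ge\tau$ and $0\le m_{\tau,t}\le r$. The strong Markov property and \eqref{eq:barrier} give $R(x)=\hat E_x[e^{-\tau/u}R(\om_\tau);\,\tau<\infty]\le\kappa r$.
\end{proof}

\begin{prp}\label{prop:free}
Let $C_1=2e(1+2^{d/2})$. For all $u>0$ and $x\in\R^d$,
\[
g_u(x)\le C_1\kappa(u)\,r.
\]
\end{prp}
\begin{proof}
Let $0<s<u/2$. The minimum $m_{0,u}$ equals $m_{0,u-s}$ or $m_{u-s,u}$. By the Markov property and the inequality $p_{u-s}\le2^{d/2}p_u$,
\begin{align*}
g_u(x)&\le g_{u-s}(x)+\int_{\R^d}p_{u-s}(x,y)g_s(y)\,dy\\
&\le g_{u-s}(x)+2^{d/2}\int_{\R^d}p_u(x,y)g_s(y)\,dy.
\end{align*}
The last kernel does not depend on $s$. Integrating over $s\in(0,u/2)$ and using Fubini's theorem and Lemma~\ref{lem:mean}, we find
\[
\frac u2\,g_u(x)\le(1+2^{d/2})\sup_{y\in\R^d}\int_0^ug_t(y)\,dt
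\le(1+2^{d/2})\,e\,u\,\kappa(u)\,r.\qedhere
\]
\end{proof}

\begin{prp}\label{prop:pinned}
There are constants $C_2$ and, for $0<s<t<1$, $C_3=C_3(s,t)$ such that for all $r>0$,
\begin{gather}
\mu_{a,b}[0\le m_{0,1}\le r]\le C_2r,\label{eq:one}\\
\mu_{a,b}[0\le m_{0,s}\le r,\ 0\le m_{s,t}\le r]\le C_3r^2.\label{eq:two}
\end{gather}
\end{prp}
\begin{proof}
For paths restricted to $[0,t]$ with $t<1$, the density of $\mu_{a,b}$ with respect to $\hat P_a$ is
\[
\frac{p_{1-t}(\om_t,b)}{p_1(a,b)}\le D_t:=(1-t)^{-d/2}e^{|a-b|^2/2}.
\]
The minimum $m_{0,1}$ equals $m_{0,1/2}$ or $m_{1/2,1}$, and time reversal sends $\mu_{a,b}$ to $\mu_{b,a}$. So the left side of \eqref{eq:one} is at most $D_{1/2}\bigl(g_{1/2}(a)+g_{1/2}(b)\bigr)$. By the Markov property at time $s$, the left side of \eqref{eq:two} is at most $D_t\,g_s(a)\sup_yg_{t-s}(y)$. Now apply Proposition~\ref{prop:free}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
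We need Rademacher's theorem on the Wiener space.

\begin{thm}[\cite{ES}]\label{th:ES}
If $F\in L^2(\mu_{a,b})$ satisfies $|F(w+h)-F(w)|\le|h|_{H_0}$ for all $w\in W_{a,b}$ and $h\in H_0$, then $F\in\D^{1,2}$ and $|\nabla F|_{H_0}\le1$ a.e.
\end{thm}

This applies to every $F$ that is $1$-Lipschitz in the uniform metric, because $\|h\|_\infty\le|h|_{H_0}$ and $\|w\|_\infty$ is square integrable. Each $m_{s,t}$ is such a function, and so is the maximum of two of them. Fix a $C^1$-function $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$, $\chi=0$ on $[1,\infty)$ and $|\chi'|\le3$. For such $F$ and $r>0$, the chain rule gives $\chi(F/r)\in\D^{1,2}$ and
\begin{equation}\label{eq:cut}
|\nabla(\chi(F/r))|_{H_0}\le\frac3r\,1_{\{r/2<F<r\}}\qquad\text{a.e.}
\end{equation}

\medskip\noindent\emph{Proof of} (1).
The set $\WO=\{m_{0,1}>0\}$ is open and $\WC=\{m_{0,1}\ge0\}$ is closed. By \eqref{eq:one}, they differ by a null set. Therefore the functions $\rho_n=1-\chi(n\,m_{0,1})$ converge to the indicator of $\WC$ a.e.\ and in $L^1$. By \eqref{eq:cut} and \eqref{eq:one},
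\[
\int|\nabla\rho_n|_{H_0}\,d\mu_{a,b}\le3n\,\mu_{a,b}[0\le m_{0,1}\le1/n]\le3C_2.
\]
Theorem~\ref{th:bv} yields (1).

\medskip\noindent\emph{Proof of} (2).
Closability follows by the usual localization. Let $f_k\in\cF C_b^1$ satisfy $f_k\to0$ and $\nabla f_k\to G$ in $L^2(\mu')$. For fixed $n$, both $\rho_n$ and $\nabla\rho_n$ are bounded and vanish a.e.\ outside $\WO$. Hence, in $L^2(\mu_{a,b})$ as $k\to\infty$,
\[
\rho_nf_k\to0,\qquad\nabla(\rho_nf_k)=\rho_n\nabla f_k+f_k\nabla\rho_n\to\rho_nG.
\]
As $\nabla$ is closed on $\D^{1,2}$, we have $\rho_nG=0$. Letting $n\to\infty$ gives $G=0$ $\mu'$-a.e. Thus $\cE'$ is well defined on $\mu'$-equivalence classes and closable. The other assertions of (2) follow from (1) and Theorem~\ref{th:sk}.

\medskip\noindent\emph{Proof of} (3).
Fix $0<s<t<1$, and put
\[
M=\max\{m_{0,s},m_{s,t}\},\qquad N_{s,t}=\{w\in\WC\mid M(w)=0\}.
\]
Both minima are nonnegative on $\WC$, so \eqref{eq:two} gives $\mu'[M\le r]\le C_3r^2$. The functions $\varphi_k=\chi(2^kM)$ lie in $\D^{1,2}$, so their restrictions to $\WC$ lie in $\cF'$. They vanish on $\{M\ge2^{-k}\}$, and with \eqref{eq:cut} we obtain
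\[
\|\varphi_k\|_{L^2(\mu')}\le C_3^{1/2}\,2^{-k},\qquad
\int|\nabla\varphi_k|_{H_0}^2\,d\mu'\le9C_3.
\]
The gradients $\nabla\varphi_k$ are carried by the disjoint sets $\{2^{-k-1}<M<2^{-k}\}$, so they are mutually orthogonal. The mean $\psi_n=(\varphi_1+\dots+\varphi_n)/n$ equals $1$ on the open set $\{M<2^{-n-1}\}$, which contains $N_{s,t}$. Therefore
\[
\cp(N_{s,t})\le\cE'(\psi_n,\psi_n)+\|\psi_n\|_{L^2(\mu')}^2
\le\frac{9C_3}{2n}+\frac{C_3}{n^2}
\]
for every $n$, and $\cp(N_{s,t})=0$.

A path in $\partial\WO\setminus\partial'\WO$ meets $\partial\Om$ at two times $0<t_1<t_2<1$. It belongs to $N_{s,t}$ for any rationals $s,t$ with $t_1<s<t_2<t<1$. By countable subadditivity, $\cp(\partial\WO\setminus\partial'\WO)=0$.

Since $\WC$ is closed and $\WO$ is open, the topological boundary of $\WC$ is contained in $\partial\WO$. By Theorem~\ref{th:supp}, $\nu$ is carried by $\lm_{a,b}(\partial\WO)$. It charges no set of zero capacity, so it is carried by $\lm_{a,b}(\partial'\WO)$. This proves Theorem~\ref{th:main}.\qed

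\section{Concluding remarks}
\begin{enumerate}
\item The same proof gives the version for paths pinned only at time $0$, discussed in \cite[Section~5]{HU}. For the Wiener measure, \eqref{eq:one} is Proposition~\ref{prop:free} with $u=1$, and \eqref{eq:two} holds with $t=1$ by the Markov property. The paths with two contacts are then covered by the sets $N_{s,1}$ with $s$ rational.

\item The exterior balls were used only to obtain \eqref{eq:barrier}, and the theorem needs only $u\le1$. For such $u$ we have $1-e^{-T/u}\le(T\wedge1)/u$. Theorem~\ref{th:main} therefore holds for any domain $\Om\ne\R^d$ such that the exit time $T$ from $\overline\Om$ satisfies
\[
\hat E_x[T\wedge1]\le C\operatorname{dist}(x,\partial\Om),\qquad x\in\overline\Om,
\]
for some constant $C$. One takes $\kappa(u)=C/u$ in Section~3.

\item In \cite{HU}, the set $\partial\WO$ is described as the topological boundary of $\WO$. It always contains that boundary, but it can be larger. For example, if $\Om$ is the complement of two externally tangent closed discs in $\R^2$, a path running through the point of tangency along the common tangent is not a limit of paths in $\Om$. The theorem holds under either reading, because the complement in $\WC$ of the topological closure of $\WO$ is a relatively open null set and so has zero capacity.
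\end{enumerate}

\end{document}
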